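\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-decaying solutions by one contraction]
{Non-decaying solutions to the SQG and Euler equations by a single contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface quasi-geostrophic equation, Euler equations, non-decaying solutions}

\begin{abstract}
We give a short proof of the theorems of Ambrose, Cozzi, Erickson, and Kelliher on short-time existence and uniqueness for the surface quasi-geostrophic equation in $C^r(\R^2)$ and $H^s_{ul}(\R^2)$, and for the Euler equations in $H^s_{ul}(\R^3)$. We write both equations as transport systems whose right-hand sides lose no derivatives. One contraction argument then solves both equations in both families of spaces, and allows any real $s>1+d/2$ in dimension $d$.
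\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We are concerned with bounded solutions, having no decay at infinity, to the surface quasi-geostrophic equation on $\R^2$,
\begin{equation*}
(SQG)\qquad \partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
\end{equation*}
and to the incompressible Euler equations on $\R^d$,
\begin{equation*}
(E)\qquad \partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0 .
\end{equation*}
Without decay, the integrals that give $u$ from $\theta$ and $\nabla p$ from $u$ may diverge. Following Serfati \cite{Serfati}, one cuts each kernel into a near and a far part and moves derivatives onto the far part until it is integrable.

Fix a smooth radial function $a$, equal to $1$ near the origin and vanishing outside $B_2(0)$, and let $\Phi(x)=1/(2\pi|x|)$. Repeated indices are summed. For a scalar $f$ and a vector field $F$ on $\R^2$, set
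\[
\cH f=(a\Phi)*\nabla^\perp f,\qquad
\cK F=\big(\partial_k\nabla^\perp((1-a)\Phi)\big)*F^k .
\]
In \cite{ACEK} the constitutive law of $(SQG)$ takes the form of the Serfati identity
\begin{equation}\label{e:Serfati}
u(t)=u^0+\cH(\theta(t)-\theta^0)-\int_0^t\cK(\theta u)\,d\tau .
\end{equation}
For $(E)$, let $\Gamma(x)=x/(|S^{d-1}|\,|x|^d)$, so that $\dv\Gamma=\delta$. The pressure is given by
\begin{equation}\label{e:pressure}
\nabla p=-(a\Gamma)*\partial_i\partial_j(u^iu^j)-\big(\partial_i\partial_j((1-a)\Gamma)\big)*(u^iu^j).
\end{equation}

Our starting point is to take $w=u-\cH\theta$ as an unknown in place of $u$. Then \eqref{e:Serfati} is an ordinary differential equation for $w$, and $(SQG)$ becomes
\begin{equation}\label{e:SQGsystem}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad
\partial_t w=-\cK(\theta u),\qquad u=w+\cH\theta .
\end{equation}
Both $\cH$ and $\cK$ are bounded on the spaces we use, so the lack of decay causes no further difficulty. Moreover, \eqref{e:SQGsystem} can be solved for \emph{arbitrary} data $(\theta^0,w^0)$. Neither incompressibility nor the relation between $u$ and the Riesz transform of $\theta$ has to be maintained during the construction. We solve $(E)$ as a system of the same type, and in both cases we check the constraints at the end.

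\subsection{Main results}
The H\"older--Zygmund spaces $C^r$, the uniformly local Sobolev spaces $H^r_{ul}$, and the operators $\dot\Delta_j$ are defined in Section \ref{S:spaces}. The equality $u=\nabla^\perp(-\Delta)^{-1/2}\theta$ in a homogeneous space $\dot C^r$ means, for any $r$, that
\begin{equation}\label{e:law}
\dot\Delta_j u=\dot\Delta_j\nabla^\perp(-\Delta)^{-1/2}\theta\quad\text{for all }j\in\Z .
\end{equation}

\begin{theorem}\label{T:SQG}
Let $X^r$ be $C^r(\R^2)$ with $r>1$, or $H^r_{ul}(\R^2)$ with $r>2$, and let $\theta^0,u^0\in X^r$. There is a $T>0$ for which the equation $\partial_t\theta+u\cdot\nabla\theta=0$, with $\theta(0)=\theta^0$ and the constitutive law \eqref{e:Serfati}, has exactly one solution with
\[
\theta,\,u\in L^\infty(0,T;X^r)\cap Lip([0,T];X^{r-1}).
\]
In addition:
\begin{enumerate}
\item[(i)] If $X^r=C^r$, then $\theta,u\in C([0,T];C^{r'})$ for all $r'\in(0,r)$.
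\item[(ii)] If $(u^0,\theta^0)$ satisfies \eqref{e:law}, then $\dv u=0$ and \eqref{e:law} holds at every time.
\item[(iii)] If $X^r=C^r$, and the data satisfy \eqref{e:law} and also lie in $H^s_{ul}$ for an integer $s\ge3$, then $\theta,u\in L^\infty(0,T;H^s_{ul})\cap Lip([0,T];H^{s-1}_{ul})$, with the same $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Euler}
Let $d\ge2$, and let $X^r$ be $H^r_{ul}(\R^d)$ with $r>1+d/2$, or $C^r(\R^d)$ with $r>1$. For every divergence-free $u^0\in X^r$ there are a $T>0$ and a classical solution $(u,p)$ to $(E)$ satisfying $u(0)=u^0$, \eqref{e:pressure}, and
\[
u\in L^\infty(0,T;X^r)\cap Lip([0,T];X^{r-1}).
\]
These conditions determine $u$ and $\nabla p$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{ACEK}. Together with Remark \ref{R:bound}, they also contain the detailed versions, Theorems 3.1, 4.2, and 5.2 there.

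\begin{remark}
Uniqueness for $(E)$ requires a condition on the pressure, since $u=g(t)$, $p=-g'(t)\cdot x$ is a solution for every smooth $g$; see \cite{Cobb}. Our condition \eqref{e:pressure} is the formula of \cite[Theorem 5.2]{ACEK}. Its two terms are printed there with opposite signs, but integrating by parts twice gives them the same sign.
\end{remark}

\subsection{Prior work}
Wu \cite{Wu} solved $(SQG)$ in $C^r\cap L^q$, $q<\infty$. Ambrose, Cozzi, Erickson, and Kelliher \cite{ACEK} removed the integrability assumption, and we take the formulation \eqref{e:Serfati}, \eqref{e:pressure} from them. Their proof consists of three constructions. In $C^r$ they run an iteration that preserves \eqref{e:law} at each step, using Wu's transport estimates. In $H^s_{ul}$ they smooth the data, prove local energy estimates, and pass to the limit by compactness. For $(E)$ they also truncate a stream function, invoke the existence theory for decaying solutions, and prove convergence of the pressures. Radke \cite{Radke} follows the same plan for generalized SQG equations with less singular velocities, allowing real $s>2$. A spectral Serfati identity is used in \cite{AACK} to obtain non-decaying weak solutions.

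Here the three constructions are replaced by Theorem \ref{T:system}. We use no approximation of the data, energy estimate, compactness argument, or earlier existence theorem for either equation.

The individual tools are classical. Bounding iterates in a strong norm while contracting in a weaker one is the method of Kato \cite{Kato} and Majda \cite{Majda}; a contraction proof for decaying solutions to $(SQG)$ is given in \cite{YZ}. Extending the pressure to fields that are not divergence-free, and recovering $\dv u=0$ afterwards, is a device found in \cite{BB}, \cite{Chemin}, and \cite[Chapter 7]{BCD}. The H\"older case of Theorem \ref{T:Euler} is known \cite{Chemin}. What we add is the unconstrained system \eqref{e:SQGsystem} and the reduction of all the cases to one argument.

\subsection{Organization of the paper}
Section \ref{S:prelim} contains the linear estimates, and Section \ref{S:system} the contraction argument. We apply it to $(SQG)$ in Section \ref{S:SQG} and to $(E)$ in Section \ref{S:Euler}. The constitutive relation \eqref{e:law} is verified in Appendix \ref{A:law}.

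\section{Definitions and preliminary lemmas}\label{S:prelim}

\subsection{H\"older--Zygmund and uniformly local Sobolev spaces}\label{S:spaces}
Let $\Delta_j$, $j\ge-1$, and $\dot\Delta_j$, $j\in\Z$, be the inhomogeneous and homogeneous Littlewood--Paley operators \cite[Chapter 2]{BCD}. Let $\phi\in C_c^\infty(B_2(0))$ equal $1$ on $B_1(0)$, and put $\phi_{x,\lambda}=\phi((\cdot-x)/\lambda)$ and $\phi_x=\phi_{x,1}$. The spaces $C^\sigma$ and $H^\sigma_{ul}$ are defined by the norms
\[
\norm{f}_{C^\sigma}=\sup_{j\ge-1}2^{j\sigma}\norm{\Delta_jf}_{L^\infty},\qquad
\norm{f}_{H^\sigma_{ul}}=\sup_{x\in\R^d}\norm{\phi_xf}_{H^\sigma}.
\]
For non-integer $\sigma>0$, $C^\sigma$ is the usual H\"older space. Using $\phi_{x,\lambda}$ in place of $\phi_x$ gives an equivalent norm on $H^\sigma_{ul}$. For integer $\sigma$, so does $\sum_{|\beta|\le\sigma}\|D^\beta f\|_{L^2_{ul}}$, where $\norm{f}_{L^2_{ul}}=\sup_x\norm{f}_{L^2(B_1(x))}$.

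We treat two settings at once, writing $\norm{\cdot}_\sigma$ for the norm of $X^\sigma$:
\begin{itemize}
\item[(H)] $X^\sigma=C^\sigma(\R^d)$ for $\sigma>0$, and $r>1$;
\item[(S)] $X^\sigma=H^\sigma_{ul}(\R^d)$ for $\sigma\ge0$, and $r>1+d/2$.
\end{itemize}
The norm of a vector is the largest norm of its components. We use four standard facts.
\begin{itemize}
\item[(F1)] $X^{r-1}\hookrightarrow C^\epsilon$ and $X^r\hookrightarrow C^{1+\epsilon}$ for some $\epsilon>0$.
\item[(F2)] $\norm{f}_{\sigma+1}$ is equivalent to $\norm{f}_\sigma+\norm{\nabla f}_\sigma$.
\item[(F3)] $\norm{fg}_\sigma\le C\norm{f}_{r-1}\norm{g}_\sigma$ for $\sigma\le r-1$. Hence $X^{r-1}$ and, by (F2), $X^r$ are algebras.
\item[(F4)] $\norm{f}_\sigma$ is translation invariant, and is the supremum of $|\langle f,\zeta\rangle|$ over a fixed family of Schwartz functions $\zeta$. Hence Minkowski's integral inequality holds, convolution with an $L^1$ function is bounded, and bounds in $X^\sigma$ pass to uniform limits.
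\end{itemize}
Here (F4) is immediate from the definitions. For (F1)--(F3) in $C^\sigma$ and $H^\sigma$, see \cite[Chapters 1 and 2]{BCD}. They pass to $H^\sigma_{ul}$ on multiplying by $\phi_x=\phi_x\phi_{x,2}$. Measurability and integration in time are understood in the weak sense, that is, after pairing with test functions.

We set
\[
\cX_T=\Big\{f\in C([0,T];X^{r-1}) : \sup_{0\le t\le T}\norm{f(t)}_r<\infty\Big\}.
\]
By (F4), $\cX_T$ contains $L^\infty(0,T;X^r)\cap Lip([0,T];X^{r-1})$. If $f\in\cX_T$, then $f$ and $\nabla f$ are bounded and continuous on $[0,T]\times\R^d$, by (F1) and interpolation.

\subsection{The near and far kernels}
The next lemma applies to $\Phi$ and to the components of $\Gamma$.

\begin{lemma}\label{L:kernel}
Let $\Psi$ be smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $1-d$. Then $\nabla^k((1-a)\Psi)\in L^1$ for all $k\ge2$, and
\[
\norm{(a\Psi)*f}_{\sigma+1}\le C\norm{f}_\sigma .
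\]
\end{lemma}

\begin{proof}
The first claim holds because $\nabla^k((1-a)\Psi)$ is smooth and $O(|x|^{1-d-k})$. For $0<\lambda\le1$, let $a_\lambda=a(\cdot/\lambda)$ and write $a\Psi=a_\lambda\Psi+b_\lambda$, where
\[
b_\lambda=(1-a_\lambda)\Psi-(1-a)\Psi\in C_c^\infty .
\]
By scaling, $\norm{a_\lambda\Psi}_{L^1}\le C\lambda$ and $\norm{\Delta b_\lambda}_{L^1}\le C\lambda^{-1}$. So for smooth $h$,
\begin{equation}\label{e:split}
\norm{(a\Psi)*\Delta h}_{L^\infty}\le C\lambda\norm{\Delta h}_{L^\infty}+C\lambda^{-1}\norm{h}_{L^\infty}.
\end{equation}

In setting (H), for $j\ge0$ take $\lambda=2^{-j}$ and $h=\Delta^{-1}\Delta_jf$. Bernstein's inequality gives $\norm{h}_{L^\infty}\le C2^{-2j}\norm{\Delta_jf}_{L^\infty}$, so
\[
\norm{\Delta_j((a\Psi)*f)}_{L^\infty}\le C2^{-j}\norm{\Delta_jf}_{L^\infty}.
\]
This also holds for $j=-1$, as $a\Psi\in L^1$.

In setting (S), for $|\xi|\ge1$ take $\lambda=1/|\xi|$ and $h=e^{ix\cdot\xi}$. Together with $a\Psi\in L^1$, this gives $|\widehat{a\Psi}(\xi)|\le C(1+|\xi|)^{-1}$ for all $\xi$, so convolution with $a\Psi$ maps $H^\sigma$ to $H^{\sigma+1}$. To conclude, note that $(a\Psi)*f=(a\Psi)*(\phi_{x,4}f)$ on the support of $\phi_x$.
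\end{proof}

\subsection{Transport estimates}
For a vector field $v\in\cX_T$, let $A_{t,\tau}(x)$ be the position at time $\tau$ of the particle that is at $x$ at time $t$:
\[
\partial_\tau A_{t,\tau}=v(\tau)\circ A_{t,\tau},\qquad A_{t,t}(x)=x .
\]
This map is continuously differentiable in $(t,\tau,x)$, the inverse of $A_{t,\tau}$ is $A_{\tau,t}$, and
\begin{equation}\label{e:flow}
|A_{t,\tau}(x)-x|\le T\norm{v}_{L^\infty},\qquad |DA_{t,\tau}|\le e^{CT\norm{\nabla v}_{L^\infty}} .
\end{equation}
We do not assume that $\dv v=0$.

\begin{lemma}\label{L:flow}
Let $v\in\cX_T$, $M=\sup_t\norm{v(t)}_r$, and $TM\le1$. There is a constant $C_0=C_0(r,d)$ such that, for $\sigma=r-1$ and $\sigma=r$,
\[
\norm{f\circ A_{t,\tau}}_\sigma\le C_0\norm{f}_\sigma\qquad\text{for all }t,\tau\in[0,T].
\]
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{good} if this estimate holds with a constant depending only on $\sigma$, $r$, and $d$. By (F1), the right-hand sides in \eqref{e:flow} are bounded by a constant.

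\smallskip\noindent\textbf{Every $\sigma<1$ is good.}
In setting (H), this holds because $A_{t,\tau}$ is Lipschitz. In setting (S), composition with the bi-Lipschitz map $A_{t,\tau}$ is bounded on $L^2$ and $H^1$, and so on $H^\sigma$ by interpolation. Also, by \eqref{e:flow}, $f\circ A_{t,\tau}=(\phi_{x,\lambda}f)\circ A_{t,\tau}$ on the support of $\phi_x$, for a fixed large $\lambda$.

\smallskip\noindent\textbf{If $\sigma\le r-1$ is good, so is $\sigma+1$.}
Fix $t$ and let $G(\tau)=Dv(\tau)\circ A_{t,\tau}$. For a row vector $h\in X^\sigma$,
\[
hG(\tau)=\big((h\circ A_{\tau,t})\,Dv(\tau)\big)\circ A_{t,\tau},
\]
so $\norm{hG(\tau)}_\sigma\le CM\norm{h}_\sigma$, by (F3) and because $\sigma$ is good. Iterating the equation $\partial_\tau DA_{t,\tau}=G(\tau)DA_{t,\tau}$ gives the uniformly convergent series
\[
DA_{t,\tau}=I+\sum_{n\ge1}\int_t^\tau\!\int_t^{\tau_1}\!\!\cdots\!\int_t^{\tau_{n-1}}G(\tau_1)\cdots G(\tau_n)\,d\tau_n\cdots d\tau_1 .
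\]
Hence $\norm{h\,DA_{t,\tau}}_\sigma\le e^{CMT}\norm{h}_\sigma$. Now take $h=Df\circ A_{t,\tau}$, for which $h\,DA_{t,\tau}=D(f\circ A_{t,\tau})$, and use (F2).

\smallskip\noindent\textbf{Conclusion.}
Induction from $\sigma=r-\lfloor r\rfloor$ proves the lemma, except in setting (H) with $r\ge2$ an integer. In that case we start the induction from $\sigma=1$, which is good for the following reason. By the first two steps, $1/2$ and $3/2$ are good. Using the first when $k>j$ and the second when $k\le j$,
\[
\norm{\Delta_j((\Delta_kf)\circ A_{t,\tau})}_{L^\infty}\le C2^{-j}2^{-|k-j|/2}\norm{f}_{C^1},
\]
and we sum over $k$.
\end{proof}

\begin{lemma}\label{L:transport}
Let $v$ be as in Lemma \ref{L:flow}. Any continuously differentiable solution to $\partial_tf+v\cdot\nabla f=g$, $f(0)=f^0$, satisfies
\begin{equation}\label{e:transport}
\sup_t\norm{f(t)}_\sigma\le C_0\Big(\|f^0\|_\sigma+T\sup_t\norm{g(t)}_\sigma\Big),\qquad\sigma=r-1,\ r .
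\end{equation}
If $f^0\in X^r$ and $g\in\cX_T$, there is exactly one such solution, and it lies in $\cX_T$.
\end{lemma}

\begin{proof}
Integration along particle paths gives
\[
f(t)=f^0\circ A_{t,0}+\int_0^tg(\tau)\circ A_{t,\tau}\,d\tau ,
\]
and \eqref{e:transport} follows from Lemma \ref{L:flow}. If $f^0\in X^r$ and $g\in\cX_T$, this formula defines a continuously differentiable solution. It is bounded in $X^r$, so $\partial_tf=g-v\cdot\nabla f$ is bounded in $X^{r-1}$. Thus $f\in\cX_T$.
\end{proof}

We also need the familiar bound for weak solutions to the continuity equation.

\begin{lemma}\label{L:weak}
Let $v\in\cX_T$, and let $Z$ be $L^\infty$ or $L^2_{ul}$. Suppose that $g,F\in L^\infty(0,T;Z)$, that $g$ is weakly continuous in time, and that $\partial_tg+\dv(gv)=F$ as distributions. Then
\[
\norm{g(t)}_Z\le C\Big(\norm{g(0)}_Z+\int_0^t\norm{F(\tau)}_Z\,d\tau\Big),
\]
where $C$ depends only on the bounds in \eqref{e:flow}.
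\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(\R^d)$, the function $\zeta(A_{\tau,t}(x))$ is continuously differentiable in $(\tau,x)$, compactly supported in $x$, and annihilated by $\partial_\tau+v\cdot\nabla$. Using it as a test function on $[0,t]$ and changing variables gives
\[
g(t)=(g(0)\circ A_{t,0})\det DA_{t,0}+\int_0^t(F(\tau)\circ A_{t,\tau})\det DA_{t,\tau}\,d\tau .
\]
The bound follows from \eqref{e:flow}.
\end{proof}

\section{Existence of solutions to a transport system}\label{S:system}

We consider, for $U=(U_1,\dots,U_m)$, the system
\begin{equation}\label{e:system}
\partial_tU_i+(P_iU)\cdot\nabla U_i=Q_i(U),\quad 1\le i\le m,\qquad U(0)=U^0 ,
\end{equation}
with no sum over $i$. Each $P_i$ is a linear map into vector fields, bounded on $X^{r-1}$ and on $X^r$. We assume that for $U,V\in X^r$,
\begin{equation}\label{e:Q}
\begin{split}
\norm{Q(U)}_r&\le C\norm{U}_r^2,\\
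\norm{Q(U)-Q(V)}_{r-1}&\le C(\norm{U}_r+\norm{V}_r)\norm{U-V}_{r-1}.
\end{split}
\end{equation}
Thus $P_i$ and $Q$ map $\cX_T$ into $\cX_T$. If $U\in\cX_T$ solves \eqref{e:system} as a distribution, then $\partial_tU$ is continuous in $(t,x)$ and bounded in $X^{r-1}$. So $U$ is a classical solution, and $U\in Lip([0,T];X^{r-1})$.

\begin{theorem}\label{T:system}
There is a $c>0$ such that, if $U^0\in X^r$ and $T\|U^0\|_r\le c$, then \eqref{e:system} has a solution $U\in\cX_T$ with $\sup_t\norm{U(t)}_r\le2C_0\|U^0\|_r$. For any $T$, there is at most one solution in $\cX_T$.
\end{theorem}

\begin{proof}
Let $M=2C_0\|U^0\|_r$ and $\cB=\{V\in\cX_T:\sup_t\norm{V(t)}_r\le M\}$. By (F4), $\cB$ is closed in $C([0,T];X^{r-1})$. We choose $c$ so that $TM$ is as small as needed below. In particular, $T\sup_t\norm{P_iV(t)}_r\le1$ for $V\in\cB$, so Lemma \ref{L:transport} defines a map $V\mapsto U\in\cX_T$ by
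\[
\partial_tU_i+(P_iV)\cdot\nabla U_i=Q_i(V),\qquad U(0)=U^0 .
\]

\smallskip\noindent\textbf{Uniform bounds.}
By \eqref{e:transport} and \eqref{e:Q}, $\sup_t\norm{U(t)}_r\le M/2+CTM^2\le M$. So $U\in\cB$.

\smallskip\noindent\textbf{Contraction.}
Let $U,\tilde U$ be the images of $V,\tilde V\in\cB$. Their difference vanishes at $t=0$ and satisfies
\[
(\partial_t+(P_iV)\cdot\nabla)(U_i-\tilde U_i)=Q_i(V)-Q_i(\tilde V)-P_i(V-\tilde V)\cdot\nabla\tilde U_i .
\]
By \eqref{e:Q} and (F3), the right-hand side is bounded in $X^{r-1}$ by $CM\|V-\tilde V\|_{r-1}$. Then \eqref{e:transport} gives
\begin{equation}\label{e:contraction}
\sup_t\|U-\tilde U\|_{r-1}\le CTM\sup_t\|V-\tilde V\|_{r-1}.
\end{equation}
For $CTM\le1/2$ the map is a contraction on $\cB$, and its fixed point solves \eqref{e:system}.

\smallskip\noindent\textbf{Uniqueness.}
Let $U,\tilde U\in\cX_T$ be two solutions, and now let $M$ bound both in $X^r$. Apply \eqref{e:contraction}, with $V=U$ and $\tilde V=\tilde U$, on successive intervals whose length is a small multiple of $1/M$.
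\end{proof}

\section{\texorpdfstring{$(SQG)$}{(SQG)} in H\"older and uniformly local Sobolev spaces}\label{S:SQG}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{T:SQG}, apart from (ii) and (iii)]
Since $\cH f=\nabla^\perp((a\Phi)*f)$, Lemma \ref{L:kernel} and (F4) show that $\cH$ and $\cK$ are bounded on every $X^\sigma$. So the change of unknowns from $(\theta,u)$ to $U=(\theta,w)$, $w=u-\cH\theta$, is an isomorphism of each $X^\sigma$. It turns \eqref{e:Serfati} into
\begin{equation}\label{e:w}
w(t)=w^0-\int_0^t\cK(\theta u)\,d\tau,\qquad w^0=u^0-\cH\theta^0 .
\end{equation}
Our problem is therefore equivalent to \eqref{e:SQGsystem}. This is the system \eqref{e:system} with
\[
P_1U=w+\cH\theta,\qquad P_2=P_3=0,\qquad Q(U)=\big(0,\,-\cK(\theta\,P_1U)\big).
\]
The bounds \eqref{e:Q} hold because $X^r$ and $X^{r-1}$ are algebras. Theorem \ref{T:system} now gives existence and uniqueness, and (i) follows by interpolation.
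\end{proof}

\begin{remark}\label{R:bound}
For uniqueness it is enough to assume $u\in L^\infty(0,T;X^r)$, as in \cite{ACEK}. Indeed, \eqref{e:w} makes $w$ Lipschitz in time, and $u=w+\cH\theta$.

In the H\"older case, let $L=\|u^0\|_{L^\infty}+\|\theta^0\|_{C^r}$. If the data satisfy \eqref{e:law}, then $\|\Delta_ju^0\|_{L^\infty}\le C\|\Delta_j\theta^0\|_{L^\infty}$ for $j\ge0$, so $\|U^0\|_{C^r}\le CL$. For a large enough $C$, Theorem \ref{T:system} then gives
\[
\sup_t\norm{u(t)}_{C^r}+\sup_t\norm{\theta(t)}_{C^r}\le CL\qquad\text{whenever }CTL<1 .
\]
This implies the estimate in \cite[Theorem 3.1]{ACEK}.
\end{remark}

\subsection{Persistence of Sobolev regularity}
Existence and uniqueness in $H^s_{ul}$ are already proved. Part (iii) adds only that this regularity lasts as long as the H\"older solution does. We use Moser's inequality \cite[Chapter 13, \S3]{Taylor}: if $|\mu|+|\nu|\le k$, then
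\begin{equation}\label{e:Moser}
\norm{D^\mu f\,D^\nu g}_{L^2}\le C\big(\norm{f}_{L^\infty}\norm{g}_{H^k}+\norm{g}_{L^\infty}\norm{f}_{H^k}\big).
\end{equation}
Applied to $\phi_xf$ and $\phi_xg$, it yields the same inequality for $L^2_{ul}$ and $H^k_{ul}$.

\begin{proof}[Proof of Theorem \ref{T:SQG}(iii)]
Suppose that $U(t_0)\in H^s_{ul}$. Theorem \ref{T:system} gives an $H^s_{ul}$ solution starting at $t_0$, for a time that depends only on $\norm{U(t_0)}_{H^s_{ul}}$. It agrees with $U$, by uniqueness in $C^\alpha$ for $\alpha>1$ close to $1$. So it suffices to show that if $U$ is bounded in $H^s_{ul}$ on $[0,t_1]\subseteq[0,T]$, then the bound can be taken independent of $t_1$. Below, $C$ may depend on $T$, the data, and the $C^r$ bound on the solution.

All derivatives of the kernel of $\cK$ are integrable, so \eqref{e:w} bounds $w$ in $H^s_{ul}$. Hence $\norm{u}_{H^s_{ul}}\le C(1+\norm{\theta}_{H^s_{ul}})$. By (ii), which is proved in Appendix \ref{A:law}, $\dv u=0$. So for $|\beta|\le s$,
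\[
\partial_tD^\beta\theta+\dv(uD^\beta\theta)=-\sum_{0<\gamma\le\beta}\binom{\beta}{\gamma}D^\gamma u\cdot\nabla D^{\beta-\gamma}\theta .
\]
Apply \eqref{e:Moser}, with $k=s-1$, to first derivatives of $u$ and $\theta$. It bounds the right-hand side in $L^2_{ul}$ by
\[
C\big(\norm{\nabla u}_{L^\infty}\norm{\theta}_{H^s_{ul}}+\norm{\nabla\theta}_{L^\infty}\norm{u}_{H^s_{ul}}\big)\le C\big(1+\norm{\theta}_{H^s_{ul}}\big).
\]
Lemma \ref{L:weak} and Gr\"onwall's lemma give the required bound.
\end{proof}

\section{\texorpdfstring{$(E)$}{(E)} in H\"older and uniformly local Sobolev spaces}\label{S:Euler}

For continuously differentiable vector fields $u$ and $z$, define the symmetric bilinear form
\begin{equation}\label{e:N}
N(u,z)=\partial_iu^j\,\partial_jz^i-\dv u\,\dv z=\dv(z\cdot\nabla u-z\dv u).
\end{equation}
The second equality is a classical div--curl identity. It follows from the product rule for smooth fields, and holds in the sense of distributions by mollification. We also have
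\begin{equation}\label{e:Ndiff}
N(u,u)-\partial_i\partial_j(u^iu^j)=-2\dv(u\dv u),
\end{equation}
since $\partial_i\partial_j(u^iu^j)=\dv(u\cdot\nabla u+u\dv u)$. Set
\[
Q(u)=(a\Gamma)*N(u,u)+\big(\partial_i\partial_j((1-a)\Gamma)\big)*(u^iu^j).
\]
By \eqref{e:Ndiff}, when $\dv u=0$ the formula \eqref{e:pressure} says exactly that $\nabla p=-Q(u)$.

\begin{proof}[Proof of Theorem \ref{T:Euler}]
\mbox{}

\noindent\textbf{Solving the unconstrained equation.}
We check \eqref{e:Q}. The second term of $Q$ satisfies it because its kernel is in $L^1$ and $X^r$, $X^{r-1}$ are algebras. For the first term, Lemma \ref{L:kernel} gives
\[
\norm{(a\Gamma)*N(u,u)}_r\le C\norm{N(u,u)}_{r-1}\le C\norm{u}_r^2 .
\]
For $y=u+v$ and $z=u-v$ we have $N(u,u)-N(v,v)=N(y,z)$. The divergence form in \eqref{e:N} and Lemma \ref{L:kernel} give
\[
\norm{(a\Gamma)*N(y,z)}_{r-1}\le C\norm{z\cdot\nabla y-z\dv y}_{r-1}\le C\norm{y}_r\norm{z}_{r-1}.
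\]
So Theorem \ref{T:system}, with each $P_i$ the identity, provides a unique $u\in\cX_T$ with
\begin{equation}\label{e:EulerQ}
\partial_tu+u\cdot\nabla u=Q(u),\qquad u(0)=u^0 .
\end{equation}
It is continuously differentiable and lies in $Lip([0,T];X^{r-1})$.

\smallskip\noindent\textbf{The solution is divergence-free.}
Let $q=\dv u$ and $\rho=\nabla a\cdot\Gamma\in C_c^\infty$. Then $\dv(a\Gamma)=\delta+\rho$ and $\dv((1-a)\Gamma)=-\rho$. By \eqref{e:N} and \eqref{e:Ndiff},
\begin{align*}
\dv Q(u)&=N(u,u)+\rho*\big(N(u,u)-\partial_i\partial_j(u^iu^j)\big)\\
&=\dv(u\cdot\nabla u)-\dv(qu)-2\rho*\dv(qu).
\end{align*}
The divergence of \eqref{e:EulerQ} is therefore
\[
\partial_tq+\dv(qu)=-2\,\partial_j\rho*(qu^j),\qquad q(0)=0 .
\]
Lemma \ref{L:weak} gives $\norm{q(t)}_{L^\infty}\le C\int_0^t\norm{q(\tau)}_{L^\infty}d\tau$, so $q=0$.

\smallskip\noindent\textbf{The pressure.}
Because $a$ is radial, $a\Gamma$ and $(1-a)\Gamma$ are radial vector fields, and hence curl-free. So $Q(u)$ is curl-free, and $Q(u)=-\nabla p$ for
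\[
p(t,x)=-\int_0^1x\cdot Q(u)(t,\lambda x)\,d\lambda .
\]
Thus $(u,p)$ is a classical solution to $(E)$ satisfying \eqref{e:pressure}.

\smallskip\noindent\textbf{Uniqueness.}
The velocity of any solution in the stated class lies in $\cX_T$ and solves \eqref{e:EulerQ}.
\end{proof}

\appendix

\section{The constitutive relation for \texorpdfstring{$(SQG)$}{(SQG)}}\label{A:law}

\begin{proof}[Proof of Theorem \ref{T:SQG}(ii)]
By \eqref{e:law}, $\dot\Delta_j\dv u^0=0$ for all $j$, so $\dv u^0$ is a polynomial. It is bounded, hence constant, and the constant is zero because $u^0$ is bounded. The operators $\cH$ and $\cK$ produce divergence-free fields, so \eqref{e:Serfati} gives $\dv u(t)=0$.

It follows that $\theta(t)-\theta^0=-\dv F$, where $F=\int_0^t\theta u\,d\tau$ is bounded. Then \eqref{e:Serfati} becomes
\[
u(t)-u^0=-\cH\dv F-\cK F=-(\partial_k\nabla^\perp\Phi)*F^k .
\]
The last convolution makes sense because $\partial_k\nabla^\perp\Phi$ is the sum of a compactly supported distribution and an $L^1$ function. Since $\Phi$ is the kernel of $(-\Delta)^{-1/2}$, applying $\dot\Delta_j$ yields
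\[
\dot\Delta_j(u(t)-u^0)=-\dot\Delta_j\nabla^\perp(-\Delta)^{-1/2}\dv F=\dot\Delta_j\nabla^\perp(-\Delta)^{-1/2}(\theta(t)-\theta^0).
\]
Adding \eqref{e:law} for the data gives \eqref{e:law} at time $t$.
\end{proof}

\end{document}
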